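\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bu}{\mathbf u}
\newcommand{\bp}{\mathbf p}
\newcommand{\sL}{\mathsf L}
\newcommand{\sT}{\mathsf T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Exact solution and fast time evolution of the fully discrete multi-component short pulse equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the initial-boundary value problem for the fully discrete multi-component short pulse (MCSP) equation of Hori, Tanaka, Maruno, Ohta and Feng, who constructed its multi-soliton solutions. Using a Lax pair made of reflections, we express the solution for generic initial data and arbitrary boundary data in Pfaffian form. We then show that the result of $M$ time steps on $N$ mesh intervals can be computed exactly with $O((N+M)\log^2(N+M))$ arithmetic operations instead of $O(NM)$. For zero boundary data, $O(N\log N\log(NM))$ operations suffice. In the focusing case on a uniform lattice, which includes the coupled complex short pulse equation, we bound the working precision for all data. On a fine lattice covering a domain of width $D$ up to time $T$, it is $O(\sqrt{DT})$ bits plus a polylogarithmic term, and no method can avoid the term $\sqrt{DT}$.
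\end{abstract}

\section{Introduction}

Integrable difference equations have been studied since the work of Hirota \cite{Hirota77} and of Ablowitz and Ladik \cite{AL} in the 1970s. They inherit the soliton solutions of their continuous counterparts, and this makes them attractive as numerical schemes. In computations, however, they are usually advanced one time step after another, so that their integrability does not reduce the cost.

The short pulse (SP) equation
\begin{equation}
u_{xt}=u+\tfrac16(u^3)_{xx}
\end{equation}
was derived by Sch\"afer and Wayne \cite{SW} as a model of ultrashort optical pulses. Its integrability was shown by Sakovich and Sakovich \cite{SS}. Feng, Maruno and Ohta \cite{FMO10} discretized it by means of a discrete hodograph transformation and obtained self-adaptive moving mesh schemes. Multi-component and complex extensions were treated in \cite{Matsuno,Feng,FMO15}.

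Recently, Hori, Tanaka, Maruno, Ohta and Feng \cite{H} studied the multi-component SP (MCSP) equation
\begin{equation}
\bu_{xt}=\bu+\tfrac12\bigl(\ip{\bu}{\bu}\bu_x\bigr)_x,\qquad
\ip{\bu}{\bu}=\sum_{\mu,\nu}c_{\mu\nu}u^{(\mu)}v^{(\nu)},
\end{equation}
where $\bu$ collects the components $u^{(\mu)}$ and $v^{(\nu)}$. The reduction $\ip{\bu}{\bu}=\sum_\mu|u^{(\mu)}|^2$ is the coupled complex SP (CCSP) equation. For lattice spacings $2a$ and $2b$ in the hodograph coordinates, and $\kappa=(1+ab)/(1-ab)$, they obtained the full discretization \cite[Theorem 4.2]{H}
\begin{equation}\label{HS}
\begin{aligned}
\bu_{l+1,m+1}+\bu_{l,m}&=\kappa\,\Gamma_{l+1,m}(\bu_{l+1,m}+\bu_{l,m+1}),\\
\Gamma_{l,m}&=\frac{1+b^2\ip{\bu_{l-1,m}}{\bu_{l-1,m}}}{1+b^2\ip{\bu_{l,m}}{\bu_{l,m}}}\,\Gamma_{l,m-1},
\end{aligned}
\end{equation}
together with its Pfaffian multi-soliton solutions. Their numerical scheme results from eliminating $\Gamma$. It costs $O(N)$ operations per time step on $N$ mesh intervals, and hence $O(NM)$ operations for $M$ steps. No Lax pair for \eqref{HS} is given in \cite{H}, and no exact solution for other data.

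Fast algorithms are known for some related problems. The superfast Schur algorithm \cite{AG} underlies fast inverse nonlinear Fourier transforms; for the forward transform see \cite{WP}. Ni, Sarkar, Ying and Lin \cite{NSYL} proved the stability of such an algorithm on $SU(2)$ when a certain polynomial has no zeros in the closed unit disc, a condition that excludes solitons. The work closest to ours is that of Bessonov and Gubkin \cite{BG}. They approximate the solution of the defocusing semi-discrete Ablowitz--Ladik equation in quasi-linear time by inverse scattering. We know of no corresponding result for a short pulse equation.

In this paper we prove three results for \eqref{HS}, each for any number of components.
\begin{enumerate}
\item For generic initial data and arbitrary boundary data, the solution is a ratio of explicit Pfaffians (Theorem \ref{thm:pf}).
\item Whenever the solution exists, its value after $M$ steps can be computed exactly in a number of operations that is optimal up to logarithmic factors (Theorem \ref{thm:fast}).
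\item In the focusing case on a uniform lattice, the computation remains fast in finite precision, with no assumption on smoothness, size or soliton content (Theorem \ref{thm:bits}). The leading term of the required precision is optimal (Example \ref{eg:lower}).
\end{enumerate}

Several of our tools come from earlier work. Lax pairs for discrete vector sine-Gordon equations were given by Tsuchida \cite{Tsuchida} and by Mikhailov, Papamikos and Wang \cite{MPW}; ours is related in structure but is written for the variables of \eqref{HS}. The Pfaffian formula uses the discrete Moutard potential of Nimmo and Schief \cite{NS}. It is of the molecule type found by Hirota \cite{Hirota97} for coupled modified KdV equations; see also \cite{CHHL}. The recursion follows the pattern of \cite{AG}, but it acts on the Lax matrices instead of a reflection coefficient. The error analysis uses the dressing action of a loop group \cite{TU}.

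The paper is arranged as follows. Section \ref{sec:lax} gives the Lax pair and a local formula for the mesh. Section \ref{sec:pf} solves the initial-boundary value problem by Pfaffians. Section \ref{sec:fast} presents the fast algorithm, and Section \ref{sec:bits} analyses it in finite precision. Section \ref{sec:con} summarizes the results. Two calculations are placed in the Appendix.

\section{Lax pair for the fully discrete MCSP equation}\label{sec:lax}

Let $\bu$ take values in a real or complex vector space $V$ of dimension $n$, with a symmetric bilinear form $\ip{\cdot}{\cdot}$ that may be degenerate. We speak of the \emph{focusing case} if $V$ is real and the form is positive definite, as for the CCSP equation. Constants in $O(\cdot)$ may depend on $n$.

In \cite{H} the boundary values are imposed at the right end. We therefore number the mesh points from the right and put
\[
U_{l,m}=b\,\bu_{N-l,m},\qquad \gamma_{l,m}=\frac1{\kappa\,\Gamma_{N-l,m}},\qquad w_{l,m}=1+\ip{U_{l,m}}{U_{l,m}} .
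\]
Then \eqref{HS} becomes
\begin{equation}\label{sys}
U_{l+1,m+1}+U_{l,m}=\gamma_{l,m}(U_{l+1,m}+U_{l,m+1}),\qquad
\gamma_{l,m}w_{l+1,m}=\gamma_{l,m-1}w_{l,m}.
\end{equation}
The initial data are $U_{l,0}$ for $0\le l\le N$ and $\gamma_{l,0}\ne0$ for $0\le l<N$. The boundary data are $U_{0,m}$ for $1\le m\le M$. Throughout, $N,M\ge2$.

In terms of $P_{l,m}=\gamma_{l,m}U_{l+1,m}-U_{l,m}$, the system is the explicit recursion
\begin{equation}\label{rec}
U_{l+1,m}=\gamma_{l,m-1}U_{l,m}+P_{l,m-1},\quad
\gamma_{l,m}=\gamma_{l,m-1}\frac{w_{l,m}}{w_{l+1,m}},\quad
P_{l,m}=\gamma_{l,m}U_{l+1,m}-U_{l,m}.
\end{equation}
We say that the solution exists if $w_{l,m}\neq0$ for $0\le l\le N$ and $1\le m\le M$. This is always true in the focusing case.

Let $W$ be the space of vectors $\Phi=(\alpha,\beta,\chi)$, with scalars $\alpha,\beta$ and $\chi\in V$. On $W$ we use the quadratic form
\[
Q(\Phi)=\alpha^2-\lambda\alpha\beta+\beta^2+\ip\chi\chi ,
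\]
where $\lambda$ is the spectral parameter. Let $B$ be the symmetric bilinear form with $B(\Phi,\Phi)=Q(\Phi)$. The reflection $R_v\Phi=\Phi-2B(v,\Phi)v/Q(v)$ and the commuting involutions
\[
\sigma(\alpha,\beta,\chi)=(-\beta,-\alpha,\chi),\qquad \tau(\alpha,\beta,\chi)=(\beta,\alpha,\chi)
\]
preserve $Q$. We define the \emph{edge vectors} and the Lax matrices by
\[
p_{l,m}=(\gamma_{l,m},1,P_{l,m}),\qquad \sL(p)=\sigma R_p,\qquad \sT(U)=\tau R_{(1,0,-U)} .
\]
The edge vectors at level $m$ determine the fields at that level, through
\begin{equation}\label{recover}
U_{l+1,m}=(U_{l,m}+P_{l,m})/\gamma_{l,m}.
\end{equation}
Since $Q(1,0,-U)=1+\ip UU$, the matrices $\sT(U)^{\pm1}$ are polynomials of degree one in $\lambda$.

\begin{thm}\label{thm:lax}
For a solution of \eqref{sys}, the quantity $\lambda_l=(1+\gamma_{l,m}^2+\ip{P_{l,m}}{P_{l,m}})/\gamma_{l,m}$ does not depend on $m$, and
\begin{gather}
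\sT(U_{l+1,m})\,\sL(p_{l,m-1})=\sL(p_{l,m})\,\sT(U_{l,m}),\label{zc}\\
\sT(U_{l,m})\big|_{\lambda=\lambda_l}\,p_{l,m-1}=p_{l,m}/\gamma_{l,m}.\label{transport}
\end{gather}
\end{thm}

\begin{proof}
Write $p=p_{l,m}$, $p_-=p_{l,m-1}$, $\gamma=\gamma_{l,m}$ and $\gamma_-=\gamma_{l,m-1}$. Put $e=(1,0,-U_{l,m})$ and $e'=(0,1,U_{l+1,m})$, and let $w=Q(e)$ and $w'=Q(e')$. Then \eqref{rec} reads
\[
p_-=\gamma_-e+e',\qquad \tau p=e+\gamma e',\qquad \gamma w'=\gamma_-w .
\]
Hence $Q(p_-)/\gamma_-=\gamma_-w+2B(e,e')+w'/\gamma_-=Q(p)/\gamma$. The right side is $\lambda_l-\lambda$, so $\lambda_l$ is conserved.

The two sides of \eqref{zc} are $\tau\sigma R_{e'}R_{p_-}$ and $\sigma\tau R_{\tau p}R_e$. In the Clifford algebra of $Q$, in which $v^2=Q(v)$, we have $R_v\Phi=-v\Phi v^{-1}$ and
\[
e'p_-=\gamma_-e'e+w'=\frac{\gamma_-}{\gamma}\,(\tau p)\,e .
\]
Thus the two products of reflections agree.

At $\lambda=\lambda_l$ we have $Q(p_-)=0$, and so $2B(e,p_-)=\gamma_-w-w'/\gamma_-$. It follows that $R_ep_-=e'+e/\gamma=\tau p/\gamma$, which gives \eqref{transport}.
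\end{proof}

Because $Q(p)=\gamma(\lambda_l-\lambda)$ for $p=p_{l,m}$, we have
\begin{equation}\label{Rp}
(\lambda-\lambda_l)R_p=(\lambda-\lambda_l)I+\frac2\gamma\,p\,B(p,\cdot).
\end{equation}
Thus $(\lambda-\lambda_l)\sL(p)^{\pm1}$ are also polynomials of degree one. Put
\[
\cT_{l,m}=\sT(U_{l,m})\cdots\sT(U_{l,1}),\qquad \cT_l=\cT_{l,M},
\]
and let $[v]$ denote the multiple of $v\in W$ whose second coordinate is $1$. Theorem \ref{thm:lax} gives
\begin{equation}\label{jump}
p_{l,M}=[\cT_l(\lambda_l)\,p_{l,0}],\qquad \cT_{l+1}=\sL(p_{l,M})\,\cT_l\,\sL(p_{l,0})^{-1}.
\end{equation}
These relations connect level $0$ directly with level $M$.

We move the mesh by the centred discretization of $x_T=-\frac12\ip\bu\bu$, namely
\begin{equation}\label{mesh}
x_{l,m+1}-x_{l,m}=-\ip{U_{l,m}}{U_{l,m+1}}/b .
\end{equation}

\begin{lem}\label{lem:mesh}
Let $\delta_{l,m}=(\gamma_{l,m}w_{l+1,m}-w_{l,m}/\gamma_{l,m})/(2b)$. Then $x_{l+1,m}-x_{l,m}-\delta_{l,m}$ does not depend on $m$. Consequently,
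\begin{equation}\label{meshM}
x_{l,M}-x_{l,0}=-\frac1b\sum_{m<M}\ip{U_{0,m}}{U_{0,m+1}}+\sum_{k<l}(\delta_{k,M}-\delta_{k,0}).
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma=\gamma_{l,m}$. Taking the quadratic form of both sides of $U_{l+1,m+1}-\gamma U_{l+1,m}=\gamma U_{l,m+1}-U_{l,m}$ gives
\[
2\ip{U_{l+1,m}}{U_{l+1,m+1}}-2\ip{U_{l,m}}{U_{l,m+1}}
=\Bigl(\gamma w_{l+1,m}-\frac{w_{l,m}}\gamma\Bigr)-\Bigl(\gamma w_{l,m+1}-\frac{w_{l+1,m+1}}\gamma\Bigr).
\]
By the second equation of \eqref{sys}, the right side is $2b(\delta_{l,m}-\delta_{l,m+1})$.
\end{proof}

\begin{rem}\label{rem:mesh}
In \cite{H} the mesh is moved by the one-sided rule $x_{l,m+1}-x_{l,m}=-\ip{U_{l,m}}{U_{l,m}}/b$. The fields are the same for both rules. For equal initial meshes, the mesh of \cite{H} at level $M$ exceeds ours by
\[
\frac{w_{l,M}-w_{l,0}}{2b}-\frac1{2b}\sum_{m<M}\ip{U_{l,m+1}-U_{l,m}}{U_{l,m+1}-U_{l,m}} .
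\]
The last term is $O(b^2)$ on a bounded time interval if $\bu$ is Lipschitz in time. All statements below about the mesh refer to \eqref{mesh}.
\end{rem}

\section{Pfaffian solutions of the initial-boundary value problem}\label{sec:pf}

We begin with an identity of Christoffel--Darboux type. In this section a prime denotes evaluation at a second spectral parameter $\lambda'$. For $\Phi(\lambda)=(\alpha,\beta,\chi)$, define
\begin{equation}\label{Omega}
\Omega[\Phi]=\frac{(\lambda\alpha-\lambda'\alpha')(\beta-\beta')-(\alpha-\alpha')^2-(\beta-\beta')^2-\ip{\chi-\chi'}{\chi-\chi'}}{\lambda-\lambda'} .
\end{equation}
If $\Phi$ is a polynomial, then $\Omega[\Phi]$ is an antisymmetric polynomial in $\lambda$ and $\lambda'$.

\begin{lem}\label{lem:CD}
If $\tilde\Phi=(\tilde\alpha,\tilde\beta,\tilde\chi)=\sL(p_{l,m})\Phi$, then
\begin{align*}
\Omega[\Phi]-\Omega[\tilde\Phi]&=\alpha\tilde\alpha'-\tilde\alpha\alpha',\\
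(\chi+U_{l,m}\beta)-(\tilde\chi+U_{l+1,m}\tilde\beta)&=U_{l+1,m}\alpha-U_{l,m}\tilde\alpha .
\end{align*}
\end{lem}

The proof is given in Appendix A.

Choose a constant vector $\Theta_N\in W$, and define polynomial vectors from the initial data by
\[
\Theta_l=(\lambda-\lambda_l)\,\sL(p_{l,0})^{-1}\Theta_{l+1}\qquad(0\le l<N).
\]
We call the initial data \emph{regular} if $\Theta_N$ can be chosen so that $\Theta_l(\lambda_l)\neq0$ for all $l<N$, and we fix such a choice. Remark \ref{rem:reg} shows that this condition is generic. Put
\begin{equation}\label{Phim}
\Phi^{(m)}=(\alpha^{(m)},\beta^{(m)},\chi^{(m)})=\cT_{0,m}\Theta_0 .
\end{equation}
This vector depends only on the initial and boundary data.

Let $\pi_j(\lambda)=\prod_{k<j}(\lambda-\lambda_k)$. For a polynomial $F(\lambda)$ and $0\le j<N$, let $F_{[j]}$ be the coefficient of $\pi_j$ in the remainder of $F$ modulo $\pi_N$. It is a divided difference of $F$, and it is a Taylor coefficient if all $\lambda_l$ are equal. For two variables, $F_{[i,j]}$ is the corresponding coefficient of $\pi_i(\lambda)\pi_j(\lambda')$. The Pfaffian elements are
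\begin{equation}\label{elements}
\begin{aligned}
\Pf(i,j)_m&=\Omega[\Phi^{(m)}]_{[i,j]},& \Pf(d,j)_m&=\alpha^{(m)}_{[j]},\\
\Pf(u,j)_m&=\chi^{(m)}_{[j]}+U_{0,m}\beta^{(m)}_{[j]},& \Pf(u,d)_m&=U_{0,m}.
\end{aligned}
\end{equation}
Pfaffians containing the label $u$ take values in $V$ and are read componentwise.

\begin{thm}\label{thm:pf}
Suppose that the initial data are regular and that the solution of \eqref{sys} exists. Define
\begin{align*}
f_{l,m}&=\Pf(0,1,\dots,l-1)_m,& g_{l,m}&=\Pf(u,d,0,1,\dots,l-1)_m&&(l\text{ even}),\\
f_{l,m}&=\Pf(d,0,1,\dots,l-1)_m,& g_{l,m}&=\Pf(u,0,1,\dots,l-1)_m&&(l\text{ odd}),
\end{align*}
with $f_{0,m}=1$. Then $f_{l,m}\neq0$ for $0\le l\le N$ and $0\le m\le M$, and
\[
U_{l,m}=\frac{g_{l,m}}{f_{l,m}},\qquad
\gamma_{l,m}=\frac{f_{l+1,m}f_{l,m+1}}{f_{l,m}f_{l+1,m+1}},
\]
where the second formula holds for $l<N$ and $m<M$.
\end{thm}

\begin{proof}
\textit{Step 1: The eigenfunction.}
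Fix $m$ and put $\Phi_l=(\alpha_l,\beta_l,\chi_l)=\pi_l\,\cT_{l,m}\Theta_l$. Then $\Phi_0=\Phi^{(m)}$, and \eqref{zc} gives $\Phi_{l+1}=\sL(p_{l,m})\Phi_l$. By \eqref{Rp} and regularity, $\Theta_l(\lambda_l)=t_l\,p_{l,0}$ with $t_l\ne0$. By \eqref{transport}, the first coordinate of $\cT_{l,m}\Theta_l$ at $\lambda=\lambda_l$ is
\[
\phi_{l,m}=\frac{t_l\,\gamma_{l,m}}{\gamma_{l,1}\cdots\gamma_{l,m}}\neq0 .
\]
Thus $\phi_{l,m}/\phi_{l,m+1}=\gamma_{l,m}$. Since $\pi_k$ divides $\alpha_k$, the matrix $((\alpha_k)_{[j]})_{k,j}$ is triangular, with diagonal entries $\phi_{k,m}$.

\textit{Step 2: Summation over the mesh.}
The vector $\Phi_N$ is divisible by $\pi_N$. Each term in the numerator of \eqref{Omega} is a product of two differences, and one of them absorbs the denominator. Hence $\Omega[\Phi_N]$ lies in the ideal generated by $\pi_N(\lambda)$ and $\pi_N(\lambda')$. Modulo this ideal, summing the identities of Lemma \ref{lem:CD} over $l$ gives
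\[
\Omega[\Phi_0]\equiv\sum_{k=0}^{N-2}(\alpha_k\alpha_{k+1}'-\alpha_{k+1}\alpha_k'),\qquad
\chi_0+U_{0,m}\beta_0\equiv\sum_{k=0}^{N-1}(U_{k+1,m}-U_{k-1,m})\alpha_k,
\]
where $U_{-1,m}=0$.

\textit{Step 3: Evaluation of the Pfaffians.}
Restrict \eqref{elements} to the labels $u,d,0,\dots,l-1$. By Step 2, this skew matrix is congruent to the skew matrix whose nonzero elements above the diagonal are
\[
(d,0)=1,\qquad (k,k+1)=1,\qquad (u,d)=U_{0,m},\qquad (u,k)=U_{k+1,m}-U_{k-1,m}.
\]
The congruence fixes $u$ and $d$, and acts on the other labels by the triangular matrix of Step 1. It therefore multiplies the Pfaffians by $\phi_{0,m}\cdots\phi_{l-1,m}$.

For the reduced matrix, the Pfaffian defining $f_{l,m}$ is that of a path with an even number of vertices, and equals $1$. Expanding the Pfaffian defining $g_{l,m}$ along $u$ gives
\[
U_{1,m}+(U_{3,m}-U_{1,m})+\cdots\quad(l\text{ odd}),\qquad
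U_{0,m}+(U_{2,m}-U_{0,m})+\cdots\quad(l\text{ even}).
\]
Both sums telescope to $U_{l,m}$. Hence $f_{l,m}=\phi_{0,m}\cdots\phi_{l-1,m}$ and $g_{l,m}=f_{l,m}U_{l,m}$. The formula for $\gamma_{l,m}$ follows from Step 1.
\end{proof}

\begin{eg}
For the zero boundary data used in \cite{H}, we have $\sT(0)(\alpha,\beta,\chi)=(\beta,\lambda\beta-\alpha,\chi)$. Let $C_m$ be the Chebyshev polynomials defined by $C_m(\zeta+\zeta^{-1})=(\zeta^{m+1}-\zeta^{-m-1})/(\zeta-\zeta^{-1})$. Then
\[
\alpha^{(m)}=C_{m-1}\beta^{(0)}-C_{m-2}\alpha^{(0)},\qquad \beta^{(m)}=\alpha^{(m+1)},\qquad \chi^{(m)}=\chi^{(0)} .
\]
The solution is thus an explicit function of $m$ for all regular initial data.
\end{eg}

\begin{rem}\label{rem:reg}
Regularity requires finitely many rational functions of the data and of $\Theta_N$ to be nonzero. Suppose that all $\lambda_l$ have the same value $\lambda_*$. By \eqref{Rp}, the conditions at $\lambda=\lambda_*$ are $B(p_{N-1,0},\sigma\Theta_N)\ne0$ and $B(p_{l,0},\sigma p_{l+1,0})\ne0$ for $l\le N-2$. They can be met for the vacuum $p_{l,0}=(\kappa^{-1},1,0)$, so the regular data are open and dense.

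In the focusing case with $\lambda_*>2$ the form $Q$ is Lorentzian, and orthogonal null vectors are parallel. Regularity then fails only if $\gamma_{l,0}\gamma_{l+1,0}=1$ and $U_{l+2,0}=U_{l,0}$ for some $l$. For the mesh with intervals $\delta_{l,0}$, this means that the initial polygon retraces one of its edges. The remaining sections do not assume regularity.
\end{rem}

\section{Fast time evolution of the fully discrete MCSP equation}\label{sec:fast}

The matrix $\cT_l$ has degree up to $M$, so a direct use of \eqref{jump} is no faster than time stepping. However, passing $k$ edges requires only the remainder of $\cT_l$ modulo a polynomial of degree $2k$.

For an interval $\mathcal I=\{i,\dots,j-1\}$, let $\pi_{\mathcal I}=\prod_{l\in\mathcal I}(\lambda-\lambda_l)$ and
\[
A_{\mathcal I}=\pi_{\mathcal I}\,\sL(p_{j-1,M})\cdots\sL(p_{i,M}),\qquad
C_{\mathcal I}=\pi_{\mathcal I}\,\sL(p_{i,0})^{-1}\cdots\sL(p_{j-1,0})^{-1}.
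\]
These matrices are polynomials of degree at most $|\mathcal I|$. The following procedure receives $G=\cT_i\bmod\pi_{\mathcal I}^2$. It returns $A_{\mathcal I}$, $C_{\mathcal I}$ and the vectors $p_{l,M}$ for $l\in\mathcal I$.

\medskip\noindent\textsc{Advance}$(\mathcal I,G)$:
\begin{enumerate}
\item If $\mathcal I=\{i\}$, set $p_{i,M}=[G(\lambda_i)p_{i,0}]$, form $A_{\mathcal I}$ and $C_{\mathcal I}$ from \eqref{Rp}, and return.
\item Split $\mathcal I$ into consecutive halves $\mathcal I_1$ and $\mathcal I_2$. Call \textsc{Advance}$(\mathcal I_1,G\bmod\pi_{\mathcal I_1}^2)$.
\item Set $H=\bigl(A_{\mathcal I_1}GC_{\mathcal I_1}\bmod\pi_{\mathcal I}^2\bigr)/\pi_{\mathcal I_1}^2$.
\item Call \textsc{Advance}$(\mathcal I_2,H)$. Return $A_{\mathcal I}=A_{\mathcal I_2}A_{\mathcal I_1}$ and $C_{\mathcal I}=C_{\mathcal I_1}C_{\mathcal I_2}$.
\end{enumerate}

\begin{thm}\label{thm:fast}
For any data for which the solution of \eqref{sys} exists, all the values $U_{l,M}$, $\gamma_{l,M}$ and $x_{l,M}$ can be computed exactly with
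\[
O\bigl((N+M)\log^2(N+M)\bigr)
\]
arithmetic operations. For zero boundary data, $O(N\log N\log(NM))$ operations suffice.
\end{thm}

\begin{proof}
We prove correctness by induction on $|\mathcal I|$. Step 1 is the first relation of \eqref{jump}. By \eqref{transport}, the coordinate by which it divides is $(\gamma_{i,1}\cdots\gamma_{i,M})^{-1}\ne0$. For step 3, let $i'=\min\mathcal I_2$. Iterating the second relation of \eqref{jump} gives the polynomial identity
\[
A_{\mathcal I_1}\cT_i\,C_{\mathcal I_1}=\pi_{\mathcal I_1}^2\,\cT_{i'} .
\]
Since $\pi_{\mathcal I}=\pi_{\mathcal I_1}\pi_{\mathcal I_2}$, the division in step 3 is exact and $H=\cT_{i'}\bmod\pi_{\mathcal I_2}^2$. This is the input that step 4 requires. The $\lambda_l$ need not be distinct.

Multiplication and division with remainder of polynomials of degree $O(k)$ take $O(k\log k)$ operations \cite[Chapters 8 and 9]{vzGG}. Apart from its two recursive calls, a call on an interval of length $k$ performs a bounded number of these, including the computation of $\pi_{\mathcal I}$. The whole recursion therefore costs $O(N\log^2N)$.

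The first input is $\cT_0\bmod\pi_N^2$. A product tree gives $\cT_0$ from the boundary data in $O(M\log^2M)$ operations, and one division reduces it. For zero boundary data, $\cT_0=\sT(0)^M$, and binary powering modulo $\pi_N^2$ costs $O(N\log N\log M)$. Finally, \eqref{recover} and \eqref{meshM} cost $O(N+M)$ operations, or $O(N)$ for zero boundary data.
\end{proof}

\begin{rem}
The input contains more than $N+M$ numbers, so the first bound is optimal up to the logarithmic factor. For zero boundary data, the cost grows only logarithmically with the number of time steps.
\end{rem}

\section{Finite-precision analysis in the focusing case}\label{sec:bits}

An operation count is of little use if the numbers need $N$ digits. We now bound the precision in the focusing case $V=\mathbb R^n$. We assume that $0<h=ab\le1/4$ and that the lattice is uniform, in the sense that every $\lambda_l$ has the vacuum value $\lambda_*=\kappa+\kappa^{-1}$. The edge vectors then lie on the sphere
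\[
\Sigma=\{(\gamma,1,P):\ |P|^2=(\kappa-\gamma)(\gamma-\kappa^{-1})\}.
\]
The width of the domain is $D=2aN$ and the final time is $T=2bM$, so that $DT=4hNM$. Put
\[
\Lambda=\log(NM/h)+h(N+M)+\log\bigl(1+\max_m|U_{0,m}|\bigr).
\]
For $1\le k\le N$, we write $X\lesssim_kY$ if $X\le e^{C(\sqrt{hkM}+\Lambda)}Y$ with $C$ depending only on $n$.

To keep the coefficients small, we replace $\lambda$ by a variable $y$ through
\[
\lambda=\zeta+\zeta^{-1},\qquad \zeta=\frac{\kappa-y}{1-\kappa y}.
\]
With $q(y)=(1-\kappa y)(1-y/\kappa)$, this gives
\begin{equation}\label{ychange}
\lambda-\lambda_*=(\lambda_*^2-4)\frac{y}{q(y)},\qquad
\lambda\mp2=(\lambda_*\mp2)\frac{(1\pm y)^2}{q(y)} .
\end{equation}
By \eqref{Rp}, for $p\in\Sigma$ the matrices $\sL(p)^{\pm1}$ are Laurent polynomials in $y$ of degree one. Their coefficients are $O(h^{-2})$ and are Lipschitz in $p$ with constant $O(h^{-2})$.

For a Laurent polynomial, $\|\cdot\|$ denotes the sum of the operator norms of its coefficients. For a power series $G$, $\|G\|_k$ denotes the same sum over the coefficients of $y^0,\dots,y^{2k-1}$. Both are submultiplicative. Let $J$ be the Gram matrix of $B$, and let $G^\dagger=J^{-1}G^\top J$. For $\bp=(p_0,\dots,p_{k-1})\in\Sigma^k$, put $\cL(\bp)=\sL(p_{k-1})\cdots\sL(p_0)$.

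\begin{lem}\label{lem:size}
We have $\|\cL(\bp)^{\pm1}\|=O(k^2/h)$ and $\|J^{\pm1}\|_k\lesssim_k1$. A product $\cT$ of $m\le M$ matrices $\sT(U)$ is a Laurent polynomial in $\zeta$ of degree at most $m$, with coefficients of norm at most $4(m+1)$. Moreover, $\|\cT\|_k$ and $\|\zeta^m\|_k$ are at most $e^{C(\sqrt{hkm}+\Lambda)}$.
\end{lem}

\begin{proof}
The eigenvalues of $J$ are $1$ and $1\pm\lambda/2$, and its eigenvectors are constant. The bound on $J^{\pm1}$ therefore follows from \eqref{ychange} and $\kappa^{2k}\le e^{ChN}$. For $-2<\lambda<2$ the form $Q$ is positive definite, and a real isometry of $Q$ has norm at most $4/\sqrt{4-\lambda^2}$.

For $|y|=1$, \eqref{ychange} gives $\lambda\in[-2,2]$ and $|1-y^2|\le\sqrt{4-\lambda^2}/h$. Thus $(1-y^2)\cL(\bp)^{\pm1}$ is bounded by $4/h$ on the unit circle, and so are its coefficients. Each coefficient of $\cL(\bp)^{\pm1}$ is a sum of at most $k+1$ of these. The same argument applies to $\cT$, because $|1-\zeta^2|=\sqrt{4-\lambda^2}$ for $|\zeta|=1$.

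Let $2h\le\rho\le1/2$ and $r=(1-\rho)/(1+\rho)\ge e^{-4\rho}$. For $|y|\le r$ we have $1\le|\zeta|\le(\rho+h)/(\rho-h)\le e^{4h/\rho}$. Cauchy's estimate gives $\|\zeta^j\|_k\le2k\,e^{8k\rho+4hm/\rho}$ for $|j|\le m$. Choose $\rho$ as close to $\sqrt{hm/k}$ as the constraints allow. The exponent is then at most $12\sqrt{hkm}+16hk+8hm$.
\end{proof}

Let $\cG$ be the group of real formal power series $G(y)$ with $G^\dagger G=I$. It contains every $\cT_l$. For $G\in\cG$ and $\bp\in\Sigma^k$ we imitate \eqref{jump} and define
\begin{equation}\label{action}
G_0=G,\qquad p_l'=[G_l(0)p_l],\qquad G_{l+1}=\sL(p_l')\,G_l\,\sL(p_l)^{-1}.
\end{equation}
We write $G\cdot\bp=(p_0',\dots,p_{k-1}')$. The next lemma is the key estimate. It holds uniformly on $\Sigma^k$.

\begin{lem}\label{lem:lip}
The recursion \eqref{action} is well defined, with $p_l'\in\Sigma$ and $G_l\in\cG$. If $G,\hat G\in\cG$ and $\epsilon=\|\hat GG^{-1}-I\|_k\le1/2$, then
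\[
|\hat G\cdot\bp-G\cdot\bp|\lesssim_k\epsilon,\qquad
\|\cL(\hat G\cdot\bp)-\cL(G\cdot\bp)\|\lesssim_k\epsilon .
\]
\end{lem}

\begin{proof}
\textit{Step 1: The recursion is well defined.}
Suppose that $G_l\in\cG$, and put $v=G_lp_l$. Then $v(0)$ is a nonzero real null vector of $Q$ at $\lambda=\lambda_*$. Its second coordinate is therefore nonzero, and $p_l'\in\Sigma$.

We have $G_{l+1}=\sigma R_{p_l'}R_vG_l\sigma$. Both $Q(p_l')$ and $Q(v)=Q(p_l)$ vanish exactly to first order at $y=0$. Since $v(0)$ is a multiple of $p_l'$, the Clifford products $p_l'v$ and $vp_l'$ are divisible by $y$. Hence
\[
R_{p_l'}R_v\Phi=\frac{(p_l'v)\,\Phi\,(vp_l')}{Q(p_l')Q(v)}
\]
has no pole at $y=0$, and $G_{l+1}\in\cG$.

\textit{Step 2: The estimate.}
Let $\xi$ be the principal logarithm of $\hat GG^{-1}$. Then $\xi^\dagger=-\xi$ and $\|\xi\|_k\le2\epsilon$. Apply \eqref{action} to $e^{\theta\xi}G\in\cG$ for $0\le\theta\le1$, and denote $d/d\theta$ by a dot. Put $\cL_l=\sL(p_{l-1}')\cdots\sL(p_0')$ and $\xi_l=\dot G_lG_l^{-1}$. The series $\xi_l$ has no pole, and
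\begin{equation}\label{xil}
\xi_lJ^{-1}=Z_l+\cL_l\,\xi\,\cL_l^{-1}J^{-1},\qquad Z_l=\dot\cL_l\cL_l^{-1}J^{-1}.
\end{equation}
Differentiating $R_p=I-2pp^\top J/Q(p)$ gives $\dot R_pR_p=2(\dot pp^\top-p\dot p^\top)J/Q(p)$. With $p=p_l'=(\gamma,1,P)$, it follows that
\[
Z_0=0,\qquad Z_{l+1}=\frac{2\sigma(\dot pp^\top-p\dot p^\top)\sigma}{\gamma(\lambda_*-\lambda)}+\sL(p)Z_l\sL(p)^\top .
\]
By \eqref{Rp}, $\sL(p)$ is a polynomial in $(\lambda-\lambda_*)^{-1}$. By induction, $Z_l$ is a polynomial in $(\lambda-\lambda_*)^{-1}$ without constant term.

Now take the constant term of \eqref{xil} in powers of $\lambda-\lambda_*$. The term $Z_l$ drops out, and we obtain
\[
\xi_l(0)J(\lambda_*)^{-1}=\operatorname*{Res}_{y=0}\;\cL_l\,\xi\,\cL_l^{-1}J^{-1}\frac{d\lambda}{\lambda-\lambda_*},\qquad
\frac{d\lambda}{\lambda-\lambda_*}=\Bigl(1+\sum_{j\ge1}(\kappa^j+\kappa^{-j})y^j\Bigr)\frac{dy}y .
\]
For $l<k$, this residue involves only the coefficients of $\xi$ up to $y^{2l}$. Lemma \ref{lem:size} therefore gives $|\xi_l(0)|\lesssim_k\epsilon$ for every $\theta$.

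By \eqref{action}, $\dot p_l'=\xi_l(0)p_l'-s\,p_l'$, where $s$ is the second coordinate of $\xi_l(0)p_l'$. Since $\Sigma$ is bounded, integration in $\theta$ proves the first estimate. The second follows by changing one factor of $\cL$ at a time and using Lemma \ref{lem:size}.
\end{proof}

We may assume that $N$ is a power of two, because edges added at the left end do not affect the others. In the variable $y$, a call on an interval of length $k$ receives a series truncated modulo $y^{2k}$. The matrices $A_{\mathcal I}$ and $C_{\mathcal I}$ are stored as Laurent polynomials, without the factor $\pi_{\mathcal I}$. Step 3 of \textsc{Advance} is replaced by the following.
\begin{enumerate}
\item[$3'$.] Let $H$ consist of the terms $y^0,\dots,y^{k-1}$ of $A_{\mathcal I_1}GC_{\mathcal I_1}$. Pass $\frac12H(3I-H^\dagger H)\bmod y^k$ to the second call.
\end{enumerate}
The correction in step $3'$ is the orthogonalization step of Bj\"orck and Bowie \cite{BB}. It changes nothing in exact arithmetic. In finite precision it returns the input to $\cG$, up to a very small error, so that Lemma \ref{lem:lip} applies.

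Below, $\tilde O$ omits powers of $\log(NMn_b)$.

\begin{thm}\label{thm:bits}
Let $0<\varepsilon<1$. There is a number of bits
\[
n_b=O\bigl(\sqrt{DT}+\Lambda\log(NM)+\log\varepsilon^{-1}\bigr)
\]
with the following property. For all initial data in $\Sigma^N$ and all boundary data, given to $n_b$ bits, the values $p_{l,M}$, $U_{l,M}$ and $b(x_{l,M}-x_{l,0})$ can be computed with absolute error at most $\varepsilon$ in $\tilde O((N+M)n_b)$ bit operations. For zero boundary data, $\tilde O(Nn_b)$ bit operations suffice.
\end{thm}

\begin{proof}
Put
\[
\omega_k=e^{c(\sqrt{hkM}+\Lambda)},\qquad E_k=\omega_1\omega_2\omega_4\cdots\omega_k .
\]
The constants implicit in $\lesssim_k$ below do not depend on $c$, and we choose $c$ large compared with them. Summing the geometric series gives
\begin{equation}\label{EN}
\log E_N=O(\sqrt{DT}+\Lambda\log N).
\end{equation}
Let $\eta\le E_N^{-2}$. We use fixed-point arithmetic in which each assignment has a rounding error of at most $\eta/2$ in the relevant norm.

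For an interval $\mathcal I$ of length $k$ with first index $i$, let $\bp$ be its initial edge vectors. The \emph{exact output} of $G\in\cG$ on $\mathcal I$ consists of $G\cdot\bp$, $\cL(G\cdot\bp)$ and $\cL(\bp)^{-1}$. We prove the following claim by induction on $k$.
\begin{quote}
Let $G\in\cG$ satisfy $\|G-\cT_i\|_k\le1/E_k$. If the procedure receives $\tilde G$ with $\|\tilde G-G\|_k\le\eta$, then its output is within $E_k\eta$ of the exact output of $G$.
\end{quote}
Under this hypothesis, Lemma \ref{lem:size} gives $\|G\|_k\lesssim_k1$, and the same holds for $G^{-1}=G^\dagger$.

\textit{Step 1: One edge.}
The vector $G(0)p_{i,0}$ is a multiple of a point of $\Sigma$, and $|G(0)^{-1}|\lesssim_11$. The reciprocal of its second coordinate is therefore $\lesssim_11$. The output error is $\lesssim_1\eta$, which is at most $E_1\eta$.

\textit{Step 2: The first half.}
Let $k\ge2$, $E=E_{k/2}$ and $i'=\min\mathcal I_2$. Let $G_\bullet\in\cG$ be the series $G_{k/2}$ of \eqref{action}. Applying Lemma \ref{lem:lip} to $G$ and $\cT_i$ on $\mathcal I_1$ gives
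\begin{equation}\label{mid}
\|G_\bullet-\cT_{i'}\|_{k/2}\lesssim_k\frac1{E\omega_k}.
\end{equation}
By the induction hypothesis, the first call has error at most $E\eta$. Hence $\|H-G_\bullet\|_{k/2}\lesssim_kE\eta$.

\textit{Step 3: Return to the group.}
The series $\Delta=H^\dagger H-I$ satisfies $\Delta^\dagger=\Delta$ and $\|\Delta\|_{k/2}\lesssim_kE\eta$. Since $E^2\eta\le\omega_k^{-2}$, the binomial series defines $H^\circ=H(I+\Delta)^{-1/2}\in\cG$, and
\[
\|H^\circ-G_\bullet\|_{k/2}\lesssim_kE\eta,\qquad
\|H^\circ-\tfrac12H(3I-H^\dagger H)\|_{k/2}\lesssim_kE^2\eta^2\le\eta/\omega_k^2 .
\]
The second bound shows that the input of the second call is within $\eta$ of $H^\circ$, rounding included. The first bound and \eqref{mid} give $\|H^\circ-\cT_{i'}\|_{k/2}\le1/E$.

\textit{Step 4: The second half.}
The induction hypothesis now applies to $H^\circ$. The second call is therefore within $E\eta$ of the exact output of $H^\circ$. By Lemma \ref{lem:lip}, that output differs from the exact output of $G_\bullet$ by $\lesssim_kE\eta$. By Lemma \ref{lem:size}, the two final products also have errors $\lesssim_kE\eta$. All errors are thus at most $\omega_kE\eta=E_k\eta$, which proves the claim.

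\textit{Step 5: Precision and cost.}
Apply the claim to the whole mesh with $G=\cT_0$. Appendix B computes the input to accuracy $\eta$ within the stated cost. Since $\kappa^{-1}\le\gamma\le\kappa$, the formulas \eqref{recover} and \eqref{meshM} amplify the errors in $U_{l,M}$ and $b(x_{l,M}-x_{l,0})$ by at most $e^{O(\Lambda)}$. We may therefore take $\eta=\varepsilon E_N^{-2}e^{-O(\Lambda)}$.

All operands have size $\lesssim_N1$, so \eqref{EN} gives the stated $n_b$. A product of polynomials of degree $O(k)$ with $n_b$-bit coefficients costs $\tilde O(kn_b)$ bit operations, by Kronecker substitution and fast integer multiplication \cite[Chapter 8]{vzGG}. Summing over the recursion gives $\tilde O(Nn_b)$.
\end{proof}

If $D$, $T$ and a bound for the boundary data are fixed while the lattice is refined, then $\Lambda=O(\log(NM))$. In this regime, $O(\log^2(NM)+\log\varepsilon^{-1})$ bits suffice. The dependence on $DT$ cannot be improved, as the following example shows.

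\begin{eg}\label{eg:lower}
Take zero boundary data and $P_{l,0}=\epsilon\,\mathbf e$, where $\mathbf e$ is a unit vector. Choose $\gamma_{l,0}=\kappa+O(\epsilon^2)$ so that $p_{l,0}\in\Sigma$. To first order in $\epsilon$, the recursion \eqref{rec} is
\[
U_{l+1,m}=\kappa U_{l,m}+P_{l,m-1},\qquad P_{l,m}=\kappa U_{l+1,m}-U_{l,m}.
\]
Each time step multiplies the generating function $\sum_lP_{l,m}y^l$ by $\zeta=\kappa+(\kappa^2-1)y/(1-\kappa y)$. The coefficients of $\zeta$ dominate those of $1+4hy/(1-y)$. Let $j=\lfloor\sqrt{h(N-1)M}\rfloor$, and suppose that $1\le j\le\min(N-1,M)$. Then
\[
\Bigl|\frac{\partial P_{N-1,M}}{\partial\epsilon}\Bigr|_{\epsilon=0}
\ge\binom Mj\binom{N-1}j(4h)^j\ge\Bigl(\frac{4h(N-1)M}{j^2}\Bigr)^j\ge4^j .
\]
The problem itself therefore loses $2j\approx\sqrt{DT}$ bits at these data, whichever method is used to solve it.
\end{eg}

\section{Conclusion}\label{sec:con}

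We have given a Lax pair for the fully discrete MCSP equation and used it to solve the initial-boundary value problem. Pfaffian formulas, previously available for multi-solitons, now cover generic initial data and arbitrary boundary data. The cost of reaching time level $M$ falls from $O(NM)$ operations to a quasi-linear number, without any approximation. In the focusing case on a uniform lattice, the gain persists in bit complexity for all data, and the leading term of the precision is optimal.

The fast algorithm returns the fields of \cite{H} at the final time level, together with the centred mesh \eqref{mesh}. Our bounds are asymptotic, and we have not implemented the algorithm. Periodic boundary conditions and the finite-precision analysis for indefinite couplings remain open.

\appendix
\section*{Appendix}

\subsection*{A. Proof of Lemma \ref{lem:CD}}

Write $p_{l,m}=(\gamma,1,P)$. By the definition of $\sL$,
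\[
\tilde\Phi=(c-\beta,\ \gamma c-\alpha,\ \chi-cP),
\]
where
\begin{equation}\label{cdef}
\gamma(\lambda_l-\lambda)c=2\gamma\alpha+2\beta+2\ip P\chi-\lambda(\alpha+\gamma\beta).\tag{A.1}
\end{equation}
The second identity of the lemma follows at once from $P=\gamma U_{l+1,m}-U_{l,m}$.

The numerator of \eqref{Omega} equals $S[\Phi]-Q(\Phi)-Q(\Phi)'$, where
\[
S[\Phi]=2\alpha\alpha'+2\beta\beta'+2\ip\chi{\chi'}-\lambda\alpha\beta'-\lambda'\alpha'\beta .
\]
The terms $Q(\Phi)$ and $Q(\Phi)'$ are unchanged by $\sL$. Using $1+\gamma^2+\ip PP=\gamma\lambda_l$, we find
\begin{align*}
S[\tilde\Phi]-S[\Phi]={}&\gamma(2\lambda_l-\lambda-\lambda')cc'\\
&-c'(2\gamma\alpha+2\beta+2\ip P\chi)-c(2\gamma\alpha'+2\beta'+2\ip P{\chi'})\\
&+\lambda(c\alpha'+\gamma c'\beta)+\lambda'(c'\alpha+\gamma c\beta')+(\lambda-\lambda')(\alpha\beta'-\alpha'\beta).
\end{align*}
Substitute \eqref{cdef} and its primed version into the second line. The terms in $cc'$ cancel, and there remains
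\[
(\lambda-\lambda')(c\alpha'-c'\alpha+\alpha\beta'-\alpha'\beta)=(\lambda-\lambda')(\tilde\alpha\alpha'-\alpha\tilde\alpha').
\]
This is the first identity.\qed

\subsection*{B. The boundary matrix in finite precision}

We must compute $\cT_0\bmod y^{2N}$ with error at most $\eta$.

\textit{B.1. Zero boundary data.}
We compute $\sT(0)^M\bmod y^{2N}$ by binary powering. By Lemma \ref{lem:size}, the step that produces the power $m=\lfloor M/2^j\rfloor$ multiplies the error by at most $e^{C(\sqrt{hNm}+\Lambda)}$. In total, $O(\sqrt{DT}+\Lambda\log M)$ bits are lost. The cost is $\tilde O(Nn_b)$ bit operations. The series $\zeta^M\bmod y^{2N}$ is obtained in the same way.

\textit{B.2. General boundary data.}
We first form $\cT_0$ as a Laurent polynomial in $\zeta$, by a product tree. By Lemma \ref{lem:size}, each level multiplies the error by $O(M^2)$. Thus $O(\log^2M)$ bits are lost, and the cost is $\tilde O(Mn_b)$.

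Write $\cT_0=\zeta^MF(y)$, where $F$ is a polynomial in $1/\zeta$ of degree at most $2M$. Since $|1/\zeta|\le1$ for $|y|\le1$, the Taylor coefficients $F_j$ of $F$ are $O(M^2)$.

We use the following result of Moroz \cite{Moroz}. A polynomial of degree at most $d$, whose coefficients have $\ell^1$ norm at most $2^t$, can be evaluated at $d$ points of the unit disc with error at most $2^{-t}$ in $\tilde O(dt)$ bit operations.

Put $r=2^{-n_b/(4N)}$. Using this result with $t=O(n_b)$, evaluate $F$ at $4N$ equally spaced points of the circle $|y|=r$. For $j<2N$, a discrete Fourier transform gives
\[
\sum_{i\ge0}F_{j+4Ni}\,r^{j+4Ni}=r^j\bigl(F_j+O(M^22^{-n_b})\bigr).
\]
Division by $r^j$ loses at most $n_b/2$ bits. Multiplication by $\zeta^M\bmod y^{2N}$ loses a further $O(\sqrt{DT}+\Lambda)$ bits. After increasing $n_b$ by a constant factor, the error is at most $\eta$. The total cost is $\tilde O((N+M)n_b)$.

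\end{document}
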